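\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\bt}{\beta_1^{(2)}}
\newcommand{\nrk}{{\rm nrk}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Normal generation and $\ell^2$-Betti numbers of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osin and Thom conjectured that imposing one relation on a torsion free group, or on a $p$-group, lowers its first $\ell^2$-Betti number by at most $1$. We disprove the conjecture for $p$-groups. For every prime $p$, every $k\ge 2$ and every $\e>0$, we construct a simple $p$-group $Q$ with $2k$ generators and $\bt(Q)\ge k-1-\e$. In particular, the ranks of finitely generated simple $p$-groups are unbounded. We also determine which non-elementary hyperbolic groups without nontrivial finite normal subgroups map to a $p$-group with torsion free kernel. The conjecture remains open for finitely generated torsion free groups.
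\end{abstract}

\section{Introduction}

Let $G$ be an infinite finitely generated group. Its first $\ell^2$-Betti number satisfies
\begin{equation}\label{rank}
\bt(G)\le {\rm d}(G)-1,
\end{equation}
where ${\rm d}(G)$ is the least number of generators; we refer to \cite{Luck} for background. Osin and Thom \cite{OT} asked when ${\rm d}(G)$ can be replaced by the \emph{normal rank} $\nrk(G)$, the least number of elements whose normal closure is $G$. They showed that this is impossible in general by constructing simple groups with arbitrarily large $\bt$. Their construction rests on the fact that an element killed by two coprime exponents is trivial. Regarding coprime torsion as the source of the phenomenon, they proposed the following.

\begin{conj}[{\cite[Conjecture 6.1]{OT}}]\label{conj}
Let $G$ be a torsion free group or a $p$-group for a prime $p$, and let $g_1,\ldots,g_n\in G$. Then
$$
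\bt\big(G/\ncl{g_1,\ldots,g_n}\big)\ge \bt(G)-n .
$$
\end{conj}

Two of the problems that motivated the conjecture have since been solved by other methods: the Wiegold problem by Chen and Lodha \cite{CL}, and the Kervaire conjecture in \cite{OAI}. Fisher and Lodha \cite{FL} refuted the torsion free half of the conjecture by locally free groups of normal rank $1$. Their groups are not finitely generated.

The half concerning $p$-groups has had some evidence in its favor. Thom \cite{Thom} proved that $\bt(G)\le \nrk(G)-1$ for infinite finitely presented residually $p$-finite groups, and Feldkamp and Kionke \cite{FK} proved that $\bt$ vanishes for groups of exponent $p$. Torsion groups with positive $\bt$ were constructed in \cite{Osi09,LO,KS}. The natural way to obtain a $p$-group with large $\bt$ is to impose relations $u^{p^m}=1$ on a free group. However, every such quotient of a free group of rank $n$ maps onto $(\Z/p\Z)^n$, and so has normal rank $n$.

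Our main result shows that the conjecture nevertheless fails for every prime.

\begin{thm}\label{main1}
For every prime $p$, every integer $k\ge 2$ and every $\e>0$, there is an infinite simple $p$-group $Q$ generated by $2k$ elements such that $\bt(Q)\ge k-1-\e$.
\end{thm}

Any nontrivial relation kills $Q$. Together with (\ref{rank}), this gives the following.

\begin{cor}
For every prime $p$ and every $n$, there is a finitely generated simple $p$-group $Q$ with $\bt(Q)>n$ and ${\rm d}(Q)>n$. In particular, Conjecture \ref{conj} is false for finitely generated $p$-groups.
\end{cor}

To our knowledge these are the first finitely generated counterexamples to Conjecture \ref{conj}. Since the cost of $Q$ is at least $\bt(Q)+1$ \cite{Gab}, they also refute the analogous statement for cost, which is mentioned at the end of \cite{OT}.

As in \cite{OT}, the group $Q$ is a limit of Dehn fillings of hyperbolic groups. What replaces the second prime is a second kind of relation. We start from a free product of $k$ factors and estimate $\bt$ using only cocycles that are inner on each factor. A relation inside a factor does not affect this estimate, as long as the factor stays infinite. A relation $u^{p^m}=1$ costs only $p^{-m}$, and it can force a given normal subgroup to meet a given factor. Relations inside that factor then make the normal subgroup contain all of it.

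One must also make sure that no filling creates an obstruction to being a $p$-group. The obstruction is the one familiar from Frobenius' normal $p$-complement theorem. We call a group $G$ \emph{$p$-tame} if, for every finite subgroup $K\le G$, both $K$ and $N_G(K)/C_G(K)$ are $p$-groups. We use Smith theory to show that our fillings preserve this property. The argument treats all primes at once, including $p=2$, where infinite dihedral subgroups cannot be avoided (compare \cite{IO}). It also yields a criterion that may be of independent interest.

\begin{thm}\label{main2}
Let $G$ be a non-elementary hyperbolic group without nontrivial finite normal subgroups, and let $p$ be a prime. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is $p$-tame.
\item[(b)] $G$ admits a homomorphism to a $p$-group with torsion free kernel.
\item[(c)] $G$ maps onto an infinite simple $p$-group with torsion free kernel.
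\end{enumerate}
\end{thm}

We do not settle the most important remaining case of Conjecture \ref{conj}, that of finitely generated torsion free groups. It is discussed in the last section.

\section{Preliminaries}

We fix a prime $p$. A \emph{$p$-group} is a group in which the order of every element is a power of $p$. A group is \emph{elementary} if it is virtually cyclic.

Let $G$ be a hyperbolic group. Every infinite subgroup of $G$ contains an element of infinite order. Each such element $g$ lies in a unique maximal elementary subgroup
$$
E(g)=\{x\in G\mid xg^mx^{-1}=g^{\pm m}\text{ for some } m\ge 1\}.
$$
We call $g$ \emph{special} if $E(g)=\langle g\rangle$. Two elements of infinite order are \emph{commensurable} if some nontrivial powers of them are conjugate. A non-elementary subgroup $S\le G$ normalizes a unique maximal finite subgroup $E(S)$ of $G$ \cite{Ols}. We call $S$ \emph{suitable} if it is non-elementary and $E(S)=\{1\}$.

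A finite, possibly empty, collection $\mathcal H$ of subgroups of $G$ is \emph{peripheral} if $G$ is hyperbolic relative to $\mathcal H$. By \cite[Theorem 7.11]{Bow}, every almost malnormal quasiconvex subgroup forms a peripheral collection. An element is \emph{loxodromic} with respect to $\mathcal H$ if it has infinite order and is not conjugate into a member of $\mathcal H$.

The four statements below are \cite[Proposition 2.36]{Osi06a}, \cite[Corollary 1.7]{Osi06b}, \cite[Lemma 4.4]{Osi06b}, and \cite[Lemmas 3.3 and 3.8]{AMO}, respectively.

\begin{lem}\label{facts}
Let $\mathcal H$ be a peripheral collection in a hyperbolic group $G$.
\begin{enumerate}
\item[(a)] If $H,H'\in\mathcal H$ and $H\cap gH'g^{-1}$ is infinite, then $H=H'$ and $g\in H$.
\item[(b)] If $g$ is loxodromic, then $\mathcal H\cup\{E(g)\}$ is peripheral.
\item[(c)] If $H\in\mathcal H$ and $a\in G\setminus H$, then $ah$ is loxodromic for all but finitely many $h\in H$.
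\item[(d)] If a suitable subgroup contains a loxodromic element, then it contains a special loxodromic element.
\end{enumerate}
\end{lem}

\begin{lem}\label{suit}
Let $\mathcal H$ be a peripheral collection in a hyperbolic group $G$, and let $S\le G$.
\begin{enumerate}
\item[(a)] If $S$ is suitable and is not conjugate into a member of $\mathcal H$, then $S$ contains a special loxodromic element.
\item[(b)] $S$ is suitable if and only if it contains two non-commensurable special elements.
\item[(c)] If $S$ is suitable, then so is every nontrivial normal subgroup of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $s\in S$ have infinite order. If $s$ is not loxodromic, then after conjugating $S$ we may assume that $s\in H\in\mathcal H$. Choose $a\in S\setminus H$. Some element $as^n$ is loxodromic by Lemma \ref{facts}(c). In either case Lemma \ref{facts}(d) applies.

(b) If $S$ is suitable, apply (a) to the empty collection to get a special element $t$, and then apply it to $\{\langle t\rangle\}$. Conversely, a subgroup containing two non-commensurable special elements $t,t'$ is non-elementary. A power of $t$ centralizes the finite group $E(S)$, so $E(S)\le E(t)=\langle t\rangle$ and $E(S)$ is trivial.

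(c) Let $\{1\}\ne M\lhd S$. Since $E(S)=\{1\}$, the group $M$ is infinite and contains an element $m$ of infinite order. If $M$ were elementary, we would have $S\le E(m)$. Hence $M$ is non-elementary. By uniqueness $E(M)$ is normalized by $S$, so it is trivial.
\end{proof}

Part (a) of the next theorem is the Dehn filling theorem of \cite{Osi07} (see also \cite{GM}). Part (b) is the Cohen--Lyndon property, proved by Sun \cite{Sun}.

\begin{thm}\label{DF}
Let $G$ be hyperbolic relative to $\{H,L_1,\ldots,L_r\}$. There is a finite set $\mathcal F\subseteq H\setminus\{1\}$ such that the following hold whenever $N\lhd H$ is disjoint from $\mathcal F$. Here $R=\ncl{N}$ is the normal closure of $N$ in $G$.
\begin{enumerate}
\item[(a)] We have $R\cap H=N$ and $R\cap L_j=\{1\}$ for all $j$. The group $G/R$ is hyperbolic relative to the images of $H,L_1,\ldots,L_r$.
\item[(b)] There is a left transversal $T$ of $HR$ in $G$ such that $R$ is the free product of the subgroups $yNy^{-1}$, $y\in T$.
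\end{enumerate}
\end{thm}

Recall that a group which is hyperbolic relative to finitely many hyperbolic subgroups is itself hyperbolic \cite{Osi06a}.

Finally, we need a special case of the main theorem of Maher and Sisto \cite{MS}. They prove that the subgroup $H$ below is free, quasi-isometrically embedded and hyperbolically embedded. It is therefore almost malnormal \cite[Proposition 4.33]{DGO}, and hence peripheral.

\begin{thm}\label{MS}
Let $G$ be a hyperbolic group, and let $\mu$ be a finitely supported symmetric probability measure on $G$ whose support generates a suitable subgroup. Let $w_0,w_1,w_2$ be the endpoints of three independent $\mu$-random walks of length $n$. With probability tending to $1$ as $n\to\infty$, these elements freely generate a subgroup $H$ such that $\{H\}$ is peripheral.
\end{thm}

\section{Finite subgroups of Dehn fillings}

Let $H$ be an infinite finitely generated virtually free group. We call a subgroup $N\lhd H$ \emph{admissible} if $N$ is free, $H/N$ is a finite $p$-group, and the following condition holds.
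\begin{enumerate}
\item[$(*)$] Any two homomorphisms from a finite group to $H$ that agree modulo $N$ are conjugate in $H$.
\end{enumerate}
We will use two kinds of admissible subgroups.

\begin{lem}\label{adm}
\begin{enumerate}
\item[(a)] Let $H$ be an infinite elementary $p$-tame group. There is an element $u\in H$ of infinite order such that $\langle u^{p^m}\rangle$ is admissible for all sufficiently large $m$.
\item[(b)] Let $H$ be free with basis $w_0,w_1,w_2$, and let $\mathcal F\subseteq H\setminus\{1\}$ be finite. There is an admissible subgroup $N$ disjoint from $\mathcal F$ such that $w_0\in\langle w_1,w_2\rangle N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $H$ has a finite normal subgroup $K$ such that $H/K$ is infinite cyclic or infinite dihedral. By tameness $K$ is a $p$-group. In the dihedral case $H$ contains an element of even order, so $p=2$. Let $u$ project to a generator of the maximal infinite cyclic subgroup of $H/K$. By tameness, $u^q$ centralizes $K$ for some power $q$ of $p$.

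For $y\in H$ we have $yu^qy^{-1}=u^{\pm q}z$ with $z\in K$. Raising this equality to the power $|K|$ shows that $C=\langle u^{q|K|}\rangle$ is normal in $H$. Let $p^m\ge pq|K|$ and $N=\langle u^{p^m}\rangle$. Then $N$ is normal and consists of $p$-th powers of elements of $C$. Its index is $p^m|K|$ in the cyclic case and $2p^m|K|$ in the dihedral case, and so is a power of $p$.

To check $(*)$, let $\phi,\psi\colon P\to H$ be homomorphisms from a finite group, with $\psi(y)=\nu(y)\phi(y)$ and $\nu(y)\in N$. Let $P^+$ be the subgroup of all $y$ such that $\phi(y)$ centralizes $C$. The restriction of $\nu$ to $P^+$ is a homomorphism to $N\cong\Z$, so it is trivial. If $P^+=P$, we are done.

Otherwise $P^+$ has index $2$ and $p=2$. The identity $\nu(yz)=\nu(y)\phi(y)\nu(z)\phi(y)^{-1}$ shows that $\nu$ is constant on $P\setminus P^+$. Write its value there as $c^2$ with $c\in C$. Then $c\phi(y)c^{-1}=\psi(y)$ for all $y\in P$.

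(b) It is well known that some retraction of $H$ onto $\langle w_1,w_2\rangle$ kills no element of $\mathcal F$. Free groups are residually $p$-finite, so we can compose it with a map onto a finite $p$-group that kills no element of the image of $\mathcal F$. Let $N$ be the kernel of the composition. Condition $(*)$ holds because $H$ is torsion free.
\end{proof}

We now prove the main result of this section. The space used in part (c) is modelled on the construction by which Petrosyan and Sun \cite{PS} compute the cohomology of Dehn fillings.

\begin{prop}\label{fill}
Let $G$ be a $p$-tame hyperbolic group, and let $H$ be an infinite finitely generated virtually free subgroup such that $\{H\}$ is peripheral. Let $S_1,\ldots,S_k$ be suitable subgroups, none of which is conjugate into $H$, and let $t$ be loxodromic with respect to $\{H\}$. There is a finite set $\mathcal F\subseteq H\setminus\{1\}$ with the following property. If $N\lhd H$ is admissible and disjoint from $\mathcal F$, then $R=\ncl N$ and $\overline G=G/R$ satisfy the following.
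\begin{enumerate}
\item[(a)] $R$ is free and $R\cap H=N$.
\item[(b)] $\overline G$ is hyperbolic, the images of $S_1,\ldots,S_k$ are suitable, and the image of $t$ has infinite order.
\item[(c)] $\overline G$ is $p$-tame.
\end{enumerate}
\end{prop}

An element $t$ as in the statement always exists by Lemma \ref{suit}(a). We specify it only when we need it.

\begin{proof}
Start with the peripheral collection $\{H,E(t)\}$. No $S_l$ is conjugate into $H$ or into an elementary subgroup. Using Lemmas \ref{suit}(a) and \ref{facts}(b) repeatedly, we can therefore add to the collection $2k$ infinite cyclic subgroups, two from each $S_l$. Let $\mathcal F$ be given by Theorem \ref{DF} for the resulting collection.

Part (a) follows from that theorem, since $N$ is free. The group $\overline G$ is hyperbolic relative to elementary subgroups, and hence is hyperbolic. The subgroup $E(t)$ embeds in it. By Lemma \ref{facts}(a) applied to $\overline G$, the generators of the $2k$ cyclic subgroups remain special and pairwise non-commensurable. Thus (b) follows from Lemma \ref{suit}(b). We divide the proof of (c) into three steps.

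\medskip
\emph{Step 1: an acyclic complex.} Let $Y$ be a contractible Rips complex of $H$. Let $X$ be a contractible Rips complex of $G$ whose parameter is so large that $Y\subseteq X$. Replace both by their barycentric subdivisions. Form $Z$ by attaching to $X$, for each coset $gH$, a cone with base $gY$. Then $Z$ is a finite dimensional $G$-CW complex. The apex corresponding to $gH$ has stabilizer $gHg^{-1}$, and all other points have finite stabilizers.

Put $\overline Z=Z/R$ and $\overline H=H/N$. Since $R$ is torsion free, it acts freely away from the apices, and the map $Z\to\overline Z$ is a covering there. The complex $\overline Z$ is obtained from $X/R$ by attaching a cone over $yY/yNy^{-1}$ for each $y$ in the transversal $T$ of Theorem \ref{DF}(b).

The space $X/R$ and the bases of these cones are classifying spaces of free groups, so their homology vanishes above degree $1$. By Theorem \ref{DF}(b), the map
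$$
\bigoplus_{y\in T}H_1(yNy^{-1})\longrightarrow H_1(R)
$$
is an isomorphism. The exact sequence of the pair $(\overline Z,X/R)$ now shows that $\overline Z$ is acyclic.

The stabilizer in $\overline G$ of an apex of $\overline Z$ is a conjugate of $\overline H$. The stabilizer of any other point is the isomorphic image of the stabilizer of any of its lifts. Thus all point stabilizers are finite $p$-groups.

\medskip
\emph{Step 2: finite subgroups.} We use Smith's theorem: if $q$ is a prime and a finite $q$-group $K$ acts on a finite dimensional acyclic $K$-CW complex, then the fixed point set is $\mathbb F_q$-acyclic, and in particular nonempty and connected \cite[Section VII.10]{Bro}. Every element of prime order in $\overline G$ thus fixes a point of $\overline Z$, and so has order $p$. Hence every finite subgroup of $\overline G$ is a $p$-group.

\medskip
\emph{Step 3: normalizers.} Let $K\le\overline G$ be finite, and let $\bar g$ normalize $K$. We show that the automorphism of $K$ induced by $\bar g$ has $p$-power order. By Step 2 and Smith's theorem, the fixed point set $\overline Z^K$ is nonempty and connected. It is invariant under $\bar g$. If it is a single point, then $\bar g$ belongs to a finite $p$-group and we are done. So assume that it has no isolated points.

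Let $z\in\overline Z^K$ be a point other than an apex, and choose a lift $\tilde z\in Z$. The inclusion $K\to\overline G$ lifts uniquely to a homomorphism
$$
\phi_z\colon K\to{\rm Stab}_G(\tilde z)\le G .
$$
Another choice of $\tilde z$ conjugates $\phi_z$ by an element of $R$. Since $Z\to\overline Z$ is a covering away from the apices, the $G$-conjugacy class of $\phi_z$ is a locally constant function of $z$.

Now let $v\in\overline Z^K$ be an apex, and choose a lift $\tilde v$ with stabilizer $yHy^{-1}$. Every point $z\ne v$ of $\overline Z^K$ in the open cone at $v$ has a lift in the open cone at $\tilde v$. For this lift, $\phi_z$ takes values in $yHy^{-1}$. Any two homomorphisms obtained in this way agree modulo $R\cap yHy^{-1}=yNy^{-1}$, so they are conjugate by $(*)$. Hence the conjugacy class of $\phi_z$ extends to a locally constant function on all of $\overline Z^K$. By connectedness, it is constant.

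Let $g\in G$ be a preimage of $\bar g$. Using the lift $g\tilde z$ of $\bar gz$, we obtain
$$
\phi_{\bar gz}(x)=g\,\phi_z(\bar g^{-1}x\bar g)\,g^{-1},\qquad x\in K .
$$
As $\phi_{\bar gz}$ is conjugate to $\phi_z$, there is $f\in G$ such that $\phi_z(\bar g^{-1}x\bar g)=f^{-1}\phi_z(x)f$ for all $x\in K$. Thus $f$ normalizes $\phi_z(K)\cong K$ and induces the same automorphism as $\bar g$. Since $G$ is $p$-tame, this automorphism has $p$-power order.
\end{proof}

\section{Simple $p$-groups with positive $\ell^2$-Betti numbers}

Our lower bound for $\bt$ is a variant of a theorem of Peterson and Thom \cite[Theorem 3.2]{PT}. We include their short argument, because we allow infinitely many relations, as well as relations inside the factors.

\begin{lem}\label{PT}
Let $A_1,\ldots,A_k$ be finitely generated groups, and let $Q=(A_1*\cdots*A_k)/W$. Suppose that $W$ is the normal closure of a subset of $A_1\cup\cdots\cup A_k$ together with countably many elements $u_j^{n_j}$. Suppose also that each $A_l$ has infinite image in $Q$, and that $u_j$ has order exactly $n_j$ in $Q$. Then
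$$
\bt(Q)\ge k-1-\sum_j\frac1{n_j}.
$$
\end{lem}

\begin{proof}
Since $Q$ is infinite and finitely generated, $\bt(Q)+1$ is the von Neumann dimension of the space of cocycles $Z^1(Q,\ell^2Q)$ \cite{PT}. For $\xi=(\xi_1,\ldots,\xi_k)\in(\ell^2Q)^k$, let $c_\xi\colon A_1*\cdots*A_k\to\ell^2Q$ be the cocycle determined by
$$
c_\xi(a)=a\xi_l-\xi_l,\qquad a\in A_l .
$$
For each fixed $g$, the map $\xi\mapsto c_\xi(g)$ is bounded and commutes with right translations. The cocycle $c_\xi$ descends to $Q$ if and only if it vanishes on the normal generators of $W$. It vanishes on every $W\cap A_l$ by definition. Further,
$$
c_\xi(u_j^{n_j})=(1+u_j+\cdots+u_j^{n_j-1})\,c_\xi(u_j)
$$
lies in the space of $u_j$-invariant vectors of $\ell^2Q$, whose dimension is $1/n_j$. Hence the vectors $\xi$ for which $c_\xi$ descends form a closed submodule of dimension at least $k-\sum_j1/n_j$. The map $\xi\mapsto c_\xi$ is injective, because no infinite subgroup of $Q$ fixes a nonzero vector of $\ell^2Q$. The inequality follows.
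\end{proof}

Both of our theorems follow from the next statement.

\begin{thm}\label{quot}
Let $G$ be a $p$-tame hyperbolic group generated by finitely generated suitable subgroups $S_1,\ldots,S_k$, and let $\e>0$. There is a torsion free normal subgroup $W\lhd G$ with the following properties.
\begin{enumerate}
\item[(a)] $Q=G/W$ is a simple $p$-group in which every $S_l$ has infinite image.
\item[(b)] $W$ is the normal closure of a subset of $S_1\cup\cdots\cup S_k$ together with elements $u_j^{n_j}$, where $u_j$ has order exactly $n_j$ in $Q$ and $\sum_j1/n_j<\e$.
\end{enumerate}
\end{thm}

\begin{proof}
We construct a sequence of epimorphisms $G=G_0\to G_1\to\cdots$ with torsion free kernels. Each $G_i$ will be hyperbolic and $p$-tame, and the images of $S_1,\ldots,S_k$ in it will be suitable. Elements and subgroups of $G$ keep their names in all these quotients. Because the kernels are torsion free, an element that has finite order in some $G_i$ keeps that order in all later groups.

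Each epimorphism is one of two moves, which we describe for the current group $\Gamma=G_i$.

\medskip
\emph{Move A.} Let $h\in\Gamma$ have infinite order. The collection $\{E(h)\}$ is peripheral, and no $S_l$ is conjugate into $E(h)$. Let $u\in E(h)$ be given by Lemma \ref{adm}(a). For large $m$, Proposition \ref{fill} applies to $H=E(h)$ and $N=\langle u^{p^m}\rangle$. We choose $m$ so that in addition $p^{-m}<2^{-i-2}\e$, and put $G_{i+1}=\Gamma/\ncl{u^{p^m}}$.

In $G_{i+1}$, the element $u$ has order exactly $p^m$, and $h$ lies in the finite $p$-group $H/N$. If we are also given an element $t$ of infinite order that is not commensurable with $h$, we can ensure that $t$ still has infinite order.

\medskip
\emph{Move B.} This move is available when each of $S_1,\ldots,S_k$ contains a nontrivial element of finite order. Let $M$ be a nontrivial normal subgroup of some $S_l$, and let $x\in S_l$ have finite order. We add relations lying in $S_l$ so that $x$ falls into the image of $M$. Forcing an element into a suitable subgroup in this way is a standard device, going back to Olshanskii \cite{Ols}. We realize it as a Dehn filling so that Proposition \ref{fill} applies.

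By Lemma \ref{suit}, $M$ contains non-commensurable special elements $t_1,t_2$. Let $\mu$ be the uniform measure on $\{1,x^{\pm1},t_1^{\pm1},t_2^{\pm1}\}$. Its support generates a suitable subgroup. The projection of the $\mu$-random walk to the finite cyclic group $\langle x\rangle M/M$ is irreducible and aperiodic, so it equidistributes. Thus, in the notation of Theorem \ref{MS}, the probability of the event
$$
w_0\in xM,\qquad w_1\in M,\qquad w_2\in M
$$
tends to a positive number. By that theorem, we can choose such elements so that they freely generate a subgroup $H\le S_l$ with $\{H\}$ peripheral.

Since $H$ is torsion free, none of $S_1,\ldots,S_k$ is conjugate into it. Let $\mathcal F$ be given by Proposition \ref{fill}, let $N$ be given by Lemma \ref{adm}(b), and put $G_{i+1}=\Gamma/\ncl N$. The new relations lie in $S_l$. In $G_{i+1}$ we have $w_0\in\langle w_1,w_2\rangle\le M$, and therefore $x\in M$.

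\medskip
\emph{The order of the moves.} Choose finite generating sets $X_l$ of $S_l$, and let $X=X_1\cup\cdots\cup X_k$. We first apply Move A finitely many times, until all elements of $X$ have finite order. Since $S_l$ is infinite, some element of $X_l$ is nontrivial. So Move B is available from now on.

Next we enumerate the pairs $(g,x)\in G\times X$ and treat them one at a time. Let $x\in X_l$. If $g$ has infinite order in the current group, we apply Move A to $g$. If $g$ is now trivial, we pass to the next pair. Otherwise, let $D$ be the normal closure of $g$ in the current group $\Gamma$. By Lemma \ref{suit}(b) and (c), the group $\Gamma$ is suitable in itself, and hence $D$ is suitable.

Choose a special element $t\in S_l$, and then a special element $v\in D$ that is loxodromic with respect to $\{\langle t\rangle\}$. The collection $\{\langle t\rangle,\langle v\rangle\}$ is peripheral, and $t\notin\langle v\rangle$. By Lemma \ref{facts}(c), some element $h=tv^n$ is loxodromic with respect to this collection. In particular, $h$ has infinite order and is not commensurable with $t$.

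Apply Move A to $h$, keeping the order of $t$ infinite. In the new group $h^q=1$ for some $q\ge1$. Since $h$ and $t$ agree modulo $D$, we get $1\ne t^q\in D$. Thus $M=S_l\cap D$ is a nontrivial normal subgroup of $S_l$. Now apply Move B to $M$ and $x$. Afterwards $x$ belongs to the normal closure of $g$, and we pass to the next pair.

\medskip
\emph{The limit.} Let $W$ be the union of the kernels of the maps $G\to G_i$, and let $Q=G/W$. Orders of elements of finite order are preserved at every step. Hence $W$ is torsion free, and the element $u$ used in each Move A has in $Q$ the order that this move gave it. The reciprocals of these orders sum to at most $\e/2$. This proves (b).

Every element of $G$ has finite order in some $p$-tame group $G_i$, so $Q$ is a $p$-group. If the image of $S_l$ in $Q$ were finite, then $S_l\cap W$ would be finitely generated and would die in some $G_i$. This is impossible, as $S_l$ is infinite in every $G_i$.

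Finally, let $g\in G$ be nontrivial in $Q$. Then $g$ is nontrivial in every $G_i$, so by construction its normal closure in $Q$ contains every $x\in X$. Thus $Q$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $G=S_1*\cdots*S_k$, where each $S_l$ is free of rank $2$. This group is hyperbolic and torsion free, so it is $p$-tame and the subgroups $S_l$ are suitable. Let $Q$ be the quotient given by Theorem \ref{quot}. It is an infinite simple $p$-group with $2k$ generators, and $\bt(Q)\ge k-1-\e$ by Lemma \ref{PT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The implication (a)$\Rightarrow$(c) is Theorem \ref{quot} with $k=1$ and $S_1=G$, and (c)$\Rightarrow$(b) is clear. Assume (b), and let $W$ be the kernel. A finite subgroup $K\le G$ embeds in $G/W$, so it is a $p$-group. If $g$ normalizes $K$, then $g^q\in W$ for some power $q$ of $p$, and $[g^q,K]\le K\cap W=\{1\}$. Hence $N_G(K)/C_G(K)$ is a $p$-group.
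\end{proof}

\begin{rem}
In the proof of Theorem \ref{main1}, Lemma \ref{PT} applies equally to each $G_i$. Moreover, $\nrk(G_i)=1$ for large $i$, since only finitely many relations are needed to place the generators in the normal closure of a given element. We thus obtain hyperbolic groups of normal rank $1$, with arbitrarily large $\bt$, all of whose finite subgroups are $p$-groups.
\end{rem}

\section{Some further questions}

By \cite{FL} and Theorem \ref{main1}, both halves of Conjecture \ref{conj} fail as stated. What remains is the question of Fisher and Lodha: does $\bt(G)\le\nrk(G)-1$ hold for infinite finitely generated torsion free groups? Our method does not answer it. Torsion enters our estimate through Move A, where a relation $u^n=1$ costs $1/n$ instead of $1$, and we know of no torsion free substitute for this move. A positive answer would imply that a free product of $k$ nontrivial finitely generated torsion free groups has normal rank at least $k$. For $k=2$ this is known when the factors are left orderable \cite{CL}, and the same paper asks about left orderable factors for larger $k$.

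The simple groups of \cite{OT} nearly attain equality in (\ref{rank}), whereas we spend two generators for each unit of $\bt$. Is this loss necessary? More precisely, does every infinite finitely generated perfect $p$-group $G$ satisfy
$$
\bt(G)\le \frac{{\rm d}(G)}2-1\,?
$$
By Theorem \ref{main1}, such a bound would be sharp.

Finally, each factor $S_l$ becomes an infinite perfect subgroup of $Q$. Indeed, the infinite $p$-group $S_l/(S_l\cap W)$ is simple if we also apply Move B to the normal closure in $S_l$ of each of its nontrivial elements, which costs nothing in Lemma \ref{PT}. It would be interesting to know whether such subgroups are the only source of counterexamples. Does $\bt(G)\le\nrk(G)-1$ hold for every infinite finitely generated $p$-group without nontrivial finitely generated perfect subgroups?

\begin{thebibliography}{99}

\bibitem{AMO} G. Arzhantseva, A. Minasyan, D. Osin, The SQ-universality and residual properties of relatively hyperbolic groups, J. Algebra 315 (2007).

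\bibitem{Bow} B. Bowditch, Relatively hyperbolic groups, Internat. J. Algebra Comput. 22 (2012).

\bibitem{Bro} K. Brown, Cohomology of Groups, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CL} L. Chen, Y. Lodha, The Wiegold problem and free products of left-orderable groups, arXiv:2510.26073.

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, Mem. Amer. Math. Soc. 245 (2017).

\bibitem{FK} C. Feldkamp, S. Kionke, On upper bounds for the first $\ell^2$-Betti number, arXiv:2202.01688.

\bibitem{FL} S. P. Fisher, Y. Lodha, A note on normal generation and the first $\ell^2$-Betti number, arXiv:2608.25988.

\bibitem{Gab} D. Gaboriau, Invariants $\ell^2$ de relations d'\'equivalence et de groupes, Publ. Math. Inst. Hautes \'Etudes Sci. 95 (2002).

\bibitem{GM} D. Groves, J. F. Manning, Dehn filling in relatively hyperbolic groups, Israel J. Math. 168 (2008).

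\bibitem{IO} S. V. Ivanov, A. Yu. Olshanskii, Hyperbolic groups and their quotients of bounded exponents, Trans. Amer. Math. Soc. 348 (1996).

\bibitem{KS} S. Kionke, E. Schesler, Hereditarily just-infinite torsion groups with positive first $\ell^2$-Betti number, arXiv:2401.04542.

\bibitem{Luck} W. L\"uck, $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory, Springer, 2002.

\bibitem{LO} W. L\"uck, D. Osin, Approximating the first $L^2$-Betti number of residually finite groups, J. Topol. Anal. 3 (2011).

\bibitem{MS} J. Maher, A. Sisto, Random subgroups of acylindrically hyperbolic groups and random covering results, Int. Math. Res. Not. (2019).

\bibitem{Ols} A. Yu. Olshanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, Internat. J. Algebra Comput. 3 (1993).

\bibitem{OAI} OpenAI, The Kervaire theorem for groups, preprint, 2026, github.com/openai/math.

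\bibitem{Osi06a} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, Mem. Amer. Math. Soc. 179 (2006).

\bibitem{Osi06b} D. Osin, Elementary subgroups of relatively hyperbolic groups and bounded generation, Internat. J. Algebra Comput. 16 (2006).

\bibitem{Osi07} D. Osin, Peripheral fillings of relatively hyperbolic groups, Invent. Math. 167 (2007).

\bibitem{Osi09} D. Osin, $L^2$-Betti numbers and non-unitarizable groups without free subgroups, Int. Math. Res. Not. (2009).

\bibitem{OT} D. Osin, A. Thom, Normal generation and $\ell^2$-Betti numbers of groups, Math. Ann. 355 (2013); numbering as in arXiv:1108.2411.

\bibitem{PT} J. Peterson, A. Thom, Group cocycles and the ring of affiliated operators, Invent. Math. 185 (2011).

\bibitem{PS} N. Petrosyan, B. Sun, Cohomology of group theoretic Dehn fillings II, Adv. Math. 437 (2024).

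\bibitem{Sun} B. Sun, Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems, J. Algebra 542 (2020).

\bibitem{Thom} A. Thom, A note on normal generation and generation of groups, arXiv:1402.0372.

\end{thebibliography}

\end{document}
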